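# Measuring the sum of two incompatible observables with the instruments of the summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum theory postulates that $aA+bB$ is observable whenever $A$ and $B$ are, but it does not say how to measure it. We construct such a measurement out of the Lüders instruments of $A$ and $B$, used as sealed devices which collapse their input and display a classical result. The only other ingredient is the exchange of the system with spare copies, controlled by an auxiliary quantum system. The procedure acts on a single specimen and does not depend on $A$, $B$ or the Hilbert space. For bounded observables, resolution $\delta$ costs of order $\delta^{-2}$ uses of the instruments if nothing is known about the spare copies, and of order $\delta^{-1}$ if they have known values. Both orders are optimal. The second rests on an exact identity, which implies that $T$ unitary couplings to an observable can be replaced, with error $\epsilon$, by $O(T+\log(1/\epsilon))$ irreversible measurements of it. The construction extends to unbounded observables and to form sums. The propositions which can be measured starting from a family of tests or Gaussian meters are exactly those of the von Neumann algebra they generate. With detectors which destroy the system, no construction independent of the dimension exists.

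## 1 Introduction

In the Hilbert space formulation of quantum theory, a yes-no proposition about a system is an orthogonal projector $P$ on a complex separable Hilbert space $\mathsf H$. Its operational counterpart is a *test*. This is a device which displays "yes" or "no" and, by Lüders' rule, leaves the system in the unnormalized state $P\psi$ or $(I-P)\psi$. An observable $A$ is a family of propositions $P^{(A)}_E$, meaning "the value lies in the Borel set $E$". The spectral theorem identifies it with a selfadjoint operator.

One then postulates that real linear combinations of observables are observables. For incompatible observables this postulate comes with no instructions. Von Neumann [1] already noticed that the apparatus for an energy bears no evident relation to those for its kinetic and potential parts. The same point underlies Bell's criticism of von Neumann's argument against hidden variables [2], and the existence problem for sums in quantum logic [3]. Drago, Mazzucchi and Moretti [4] took up the following question.

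> Given instruments which measure $A$ and $B$, how can one measure $aA+bB$?

They solved a mathematical version of it, writing $f(aA+bB)$ as a limit of integrals over alternating products of the two spectral measures. The weights in their formula are complex amplitudes, so the formula does not describe an experiment.

This paper answers the operational question. We never open an instrument, run it backwards or interfere with its pointer. We only let an auxiliary quantum system decide whether the system or a spare copy enters it. For $\|A\|,\|B\|\le1$ and a fixed small probability of error, the number of uses needed to measure $A+B$ with resolution $\delta$, uniformly in the dimension, is as follows.

| Resources | Number of uses |
|---|---|
| Tests applied in succession to the system | impossible |
| Destructive detectors and arbitrary further operations | impossible |
| Tests and one spare copy in an unknown state | $\Theta(\delta^{-2})$ |
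| Tests and, for each observable, two spare copies with different known values | $\Theta(\delta^{-1})$ |

The last line is the Heisenberg limit. It comes from a general fact, Theorem 2.4: an irreversible projective measurement, supplied with one sample for each of its outcomes, can do everything that a unitary coupling to the measured observable can do, with constant overhead.

**Comparison with existing literature.** The closest work on the sum is that of Janzing, Armknecht, Zeier and Beth [5]. They derive the algebraic structure of the measurable observables from a Hamiltonian interaction between the system and a controller. That coherent interaction is what a measuring instrument does not provide. We use a Lie-algebraic argument of their type in Section 3.2. Environment-assisted correction [6] also needs access to the inside of the device, since it chooses the basis in which the pointer is read.

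The known way to obtain coherent operations from irreversible measurements is the Zeno scheme of Kwiat et al. [7]. Lin and Lin [8] used it to replace $T$ unitary queries by $O(T^2/\epsilon)$ measured ones. As they observe, a theorem of Regev and Schiff [9] shows that the square cannot be avoided in their model. The third line of the table adapts these two arguments. To our knowledge it was not known that one sample for each outcome removes the square.

Several other tools are borrowed:

- Control by exchange with an eigenstate, and phase estimation, are due to Kitaev [10].
- Superposing the stages of a circuit goes back to Feynman [11].
- Analysing an algorithm as though a small catalytic vector were present is the method of Belovs and Yolcu [12]. Calling different devices at different rates follows [13].
- The unitary operator in Appendix A.1 is that of Low and Chuang [14].
- Two of the lower bounds use the hybrid method [15] and the polynomial method in the form of [16].

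**Structure of the work.** Section 2 defines the admissible protocols and proves the simulation theorem and the main result, Theorem 2.8. Section 3 treats unbounded observables and determines all the propositions which can be constructed from given instruments. Section 4 contains the impossibility results and lower bounds. Section 5 discusses the physical meaning and Section 6 summarizes. Two technical proofs are in the appendix.

**General conventions and notation.** The *distance* between states is $\frac12\|\rho-\rho'\|_1$. It does not increase under channels. For unit vectors it equals $\sqrt{1-|\langle\phi|\psi\rangle|^2}\le\|\phi-\psi\|$. Two procedures are *$\epsilon$-close* if their outputs are within distance $\epsilon$ for every input, including inputs entangled with an untouched reference system. We suppress that system and may therefore take inputs to be vectors. Constants implied by $O(\cdot)$ are absolute.

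## 2 From irreversible measurements to the measurement of the sum

### 2.1 Instruments and protocols

Let $P_0,\dots,P_{k-1}$ be orthogonal projectors with sum $I$, where $k\ge2$. Their *Lüders instrument* displays an outcome $y$ and applies $P_y$. For $k=2$ it is a test, with *reflection* $R=P_0-P_1$. The *tests of $A$* are those with $P_1=P^{(A)}_E$.

**Definition 2.1.** A *protocol* acts on the system, on a finite-dimensional auxiliary system called the *control*, and on some *spare copies* of the system. The copies are initially uncorrelated with each other and with the rest. The protocol is a finite sequence of steps of two kinds.

1. An arbitrary operation or measurement on the control alone.
2. A *switched use* of an instrument. Choose an orthogonal decomposition $I=\Pi_*+\sum_c\Pi_c$ of the control, with $c$ ranging over the spare copies. On the range of $\Pi_c$, exchange the system with copy $c$. Apply the instrument to whatever occupies the place of the system and read the outcome. Then undo the exchange.

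The steps may depend on earlier outcomes, but not on $\mathsf H$ or on the projectors. The *cost* is the largest possible number of uses. ∎

The choice of instrument in step 2 is classical, and the instrument is really used. The outcome $y$ has Kraus operator $\Pi_*\otimes P_y+\sum_c\Pi_c\otimes P_y^{[c]}$, where $P_y^{[c]}$ acts on copy $c$.

A spare copy whose state is supported in $P_z\mathsf H$ is a *sample* for the outcome $z$. If the copies involved are samples, labelled by their outcomes, they are left unchanged and the Kraus operator reduces to
$$K_y=\Pi_*\otimes P_y+\Pi_y\otimes I. \tag{1}$$

**Definition 2.2.** A procedure with a real result $r$ *measures* a selfadjoint operator $S$ with *resolution* $\delta$ and *error* $\epsilon$ if the following holds. For every closed $E\subset\mathbb R$ and every unit input $\psi\in P^{(S)}_E\mathsf H$, we have $\operatorname{dist}(r,E)\le\delta$ with probability at least $1-\epsilon$. ∎

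### 2.2 A measurement whose outcome reveals nothing

Consider first a test. Suppose that the control and the system are in the state
$$\tfrac1{\sqrt2}\big(|*\rangle\psi+|0\rangle P_1\psi+|1\rangle P_0\psi\big). \tag{2}$$
By (1), the two outcomes leave respectively
$$\tfrac1{\sqrt2}\big(|*\rangle P_0\psi+|0\rangle P_1\psi\big),\qquad \tfrac1{\sqrt2}\big(|1\rangle P_0\psi+|*\rangle P_1\psi\big).$$
Each has probability $1/2$, whatever $\psi$ is. After a relabelling of the control, both give the state $|0\rangle P_0\psi+|1\rangle P_1\psi$, in which the value is recorded *coherently*. In (2) only half of the weight carried such a record. We now set up a notation for iterating this observation.

Fix an input space $\mathsf C_0\otimes\mathsf H$. A *column* is a finite sum
$$F=\sum_w\alpha_w\otimes w:\ \mathsf C_0\otimes\mathsf H\to\mathsf C\otimes\mathsf H .$$
Here $w$ ranges over words in the projectors of the instruments. The coefficients $\alpha_w:\mathsf C_0\to\mathsf C$ are fixed matrices between control spaces, independent of $\mathsf H$ and of the projectors.

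Two columns are *equivalent* if, after enlarging their control spaces, a fixed unitary of the control carries one to the other. Passing to an equivalent column costs nothing. Write $[F]$ for the class of $F$, and put
$$[F]+[F']:=[F\oplus F'],\qquad x[F]:=[\sqrt x\,F]\quad(x\ge0),$$
where $(F\oplus F')\psi=F\psi\oplus F'\psi$ uses orthogonal subspaces of the control. We call $x$ a *weight*. A rotation of the control shows that $x[F]+x'[F]=(x+x')[F]$.

For an instrument with $k$ outcomes, define
$$D[F]:=\sum_y[P_yF].$$
Write $[F]\Rightarrow[F']$ if one switched use turns $F$ into $k^{-1/2}F'$ *for every outcome*. Control unitaries are allowed before and after the use, and the later one may depend on the outcome. Such a conversion is exact and deterministic.

**Lemma 2.3.** *Suppose that a sample is available for each outcome. For all columns $F$ and $F'$,*
$$[F]+(k-1)D[F]+[F']\ \Rightarrow\ kD[F]+[F'], \tag{3}$$
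$$(k^2-k+1)D[F]+[F']\ \Rightarrow\ [F]+(k^2-k)D[F]+[F']. \tag{4}$$
*Any finite sum of conversions (3) and (4) for the same instrument needs only one use. For a test,*
$$3[F]+[RF]+[F']\ \Rightarrow\ 2[F]+2[RF]+[F']. \tag{5}$$

*Proof.* Put $[F]$ in the range of $\Pi_*$. For each $y$, put $\frac1k[F']+\sum_{z\ne y}[P_zF]$ in the range of $\Pi_y$. These pieces add up to the left side of (3). By (1), the outcome $y$ leaves
$$[P_yF]+\sum_{z\neq y}[P_zF]+\tfrac1k[F']=\tfrac1k\big(kD[F]+[F']\big).$$
This proves (3). Both sides are additive in $[F]$ and $[F']$, so a sum of instances of (3) is again an instance.

Let $Z=\sum_ye^{2\pi iy/k}P_y$. A discrete Fourier transform of the control gives $kD[F]=\sum_{m=0}^{k-1}[Z^mF]$. Also $D[Z^mF]=D[F]$. Hence
$$(k^2-k+1)D[F]=[F]+\sum_{m=1}^{k-1}\Big([Z^mF]+(k-1)D[Z^mF]\Big).$$
Applying (3) to the last sum gives (4). For $k=2$ we have $2D[F]=[F]+[RF]$, so (5) is (3) for the column $\sqrt2F$. □

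### 2.3 Replacing unitary couplings by measurements

A *coherent call* to an instrument is a unitary $\sum_yU_y\otimes P_y$, where the $U_y$ are known unitaries of the control. Examples are a controlled reflection, and von Neumann's coupling of the observable to a pointer. Coherent calls are not among the allowed steps.

**Theorem 2.4.** *Consider finitely many Lüders instruments, each with at most $k$ outcomes and with a sample for each outcome. Let $U=U^{(T)}\cdots U^{(1)}$ be a product of coherent calls to them, and let $0<\epsilon<1$. There is a protocol $\epsilon$-close to $U$ which uses each instrument at most*
$$\Big\lceil 12k^2\big(T+2\ln(2/\epsilon)\big)\Big\rceil$$
*times and returns the samples unchanged.*

*Proof.* Put $F_0=I$ and $F_t=U^{(t)}F_{t-1}$. Define the *stages*
$$\mathcal S_{2t}=[F_t]\quad(0\le t\le T),\qquad \mathcal S_{2t-1}=D[F_{t-1}]=D[F_t]\quad(1\le t\le T),$$
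where $D$ refers to the instrument of the $t$-th call. The last equality holds because $P_yF_t=U^{(t)}_yP_yF_{t-1}$. Every stage is the class of an isometry.

By (3) for odd $i$ and (4) for even $i$, one use transfers a weight $f$ from $\mathcal S_{i-1}$ to $\mathcal S_i$. It suffices that a weight $k^2f$ be set aside for this purpose in each of the two stages.

We move a fixed profile of weights along the stages. Let $\gamma(x)=(1+e^x)^{-1}$ and $\varrho=-\gamma'$, so that $|(\ln\varrho)'|\le1$. For $s\in\mathbb R$ put
$$g_0=1,\qquad g_i(s)=\gamma(i-s)\quad(1\le i\le2T),\qquad g_{2T+1}=0 .$$
Set $x_i(s)=g_i(s)-g_{i+1}(s)$. These weights are positive and add up to $1$, so
$$[V_s]=\sum_{i=0}^{2T}x_i(s)\,\mathcal S_i$$
defines an isometry $V_s$.

Let $0<h\le1/(6k^2)$. To pass from $V_s$ to $V_{s+h}$ we must transfer $f_i=g_i(s+h)-g_i(s)$ from $\mathcal S_{i-1}$ to $\mathcal S_i$, for each $1\le i\le 2T$. The bound on $\ln\varrho$ gives
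$$f_i\le he^h\varrho(i-s),\qquad \min\{x_{i-1}(s),x_i(s)\}\ge e^{-1}\varrho(i-s).$$
Since $e^{1+h}<3$, we obtain $k^2f_i\le\frac12\min\{x_{i-1}(s),x_i(s)\}$. Each stage takes part in at most two transfers, so all the required weights can be set aside at once. By Lemma 2.3, one use of each instrument converts $V_s$ exactly into $V_{s+h}$.

Let $L=2\ln(2/\epsilon)$. In $\lceil12k^2(T+L)\rceil$ such rounds we convert $V_{-L}\psi$ into $V_{2T+L}\psi$, for every $\psi$. Now run the same protocol on the actual input, which is $\psi$ placed in stage $0$. We have
$$x_0(-L)\ge1-e^{-L},\qquad x_{2T}(2T+L)\ge1-e^{-L}.$$
Thus the actual input is within distance $e^{-L/2}=\epsilon/2$ of $V_{-L}\psi$. Likewise $V_{2T+L}\psi$ is within $\epsilon/2$ of $U\psi$ placed in stage $2T$. The protocol is a channel, so the triangle inequality finishes the proof. □

**Remark 2.5.** For fixed $k$, neither term of the bound can be lowered in order. For the term $T$ this follows from Proposition 4.4 and the proof of Theorem 2.8(c).

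For the logarithm, consider a protocol which uses one test and its samples. Each history $h$ of outcomes produces a column $\alpha_h\otimes I+\beta_h\otimes R$ with vector coefficients. By (1), a use replaces $\alpha$ with the two vectors $\Pi_y\alpha+\frac12\Pi_*(\alpha+(-1)^y\beta)$. Their squared norms add up to at least $\frac12\|\alpha\|^2$. Operations on the control preserve $\sum_h\|\alpha_h\|^2$. If $R\psi\perp\psi$, the system is therefore still found in $\psi$ with probability at least $2^{-N}$ after $N$ uses. Implementing $R$ requires $N\ge\log_2(1/\epsilon)$. ∎

Observables with continuous spectrum require many tests, most of which matter very little. We need a version of the simulation which uses these rarely.

Let $R_1,\dots,R_n$ be reflections and put $R_0=I$. A *selection* is a unitary $\sum_{j=0}^nQ_j\otimes R_j$, where the $Q_j$ form an orthogonal decomposition of the control. Consider a circuit of $T$ selections separated by control unitaries. For $0\le t<T$, let $F_t$ be the isometric column entering selection number $t+1$, and let $Q_{tj}$ be the projectors of that selection. Let $F_T$ be the final column. Suppose that
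$$\|Q_{tj}F_t\|^2\le6w_j\quad(j\ge1),\qquad 0<w_j\le1,\qquad \Gamma:=\sum_{j=1}^nw_j^{1/4}\ge1. \tag{6}$$
Every circuit satisfies (6) with all $w_j=1$.

**Proposition 2.6.** *Under (6), for $0<\epsilon<1$, the tests with reflections $R_j$ yield a protocol $\epsilon$-close to the circuit, with cost at most*

**(a)** *$26\,\Gamma^{3/2}T^2/\epsilon+3nT$, given one spare copy in an arbitrary unknown state;*

**(b)** *$200\,\Gamma^2T/\epsilon^2+n$, given samples for both outcomes of each test.*

*Proof.* (a) We approximate a reflection $R$ on the range of a control projector $Q$ as follows. Test the spare copy. If the outcome is $z$, the copy is now a sample for $z$. Adjoin a qubit in the state $|0\rangle$ and repeat two steps $M\ge2$ times:

- on the range of $Q$, rotate the qubit through the angle $\pi/M$;
- make a switched use with $\Pi_*=Q\otimes|1\rangle\langle1|$ and $\Pi_z=I-\Pi_*$.

Abort unless every outcome is $z$. That outcome has Kraus operator $I-\Pi_*\otimes P_{1-z}$. The qubit therefore returns to $|0\rangle$, and on the range of $Q$ the system undergoes $-P_z+\cos^M(\pi/M)P_{1-z}$. After correcting a known sign, this is $R(I-\eta P_{1-z})$ with $0\le\eta\le\pi^2/(2M)\le5/M$.

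Do this for every $Q_{tj}$ with $j\geq1$, taking $M=\lceil Kw_j^{1/4}\rceil+1$ and $K=26\sqrt\Gamma\,T/\epsilon$. Each selection is replaced by a contraction. On $F_t$ the two differ in norm by at most
$$\Big(\sum_j\frac{25}{K^2w_j^{1/2}}\,6w_j\Big)^{1/2}\le\frac{13\sqrt\Gamma}{K}=\frac{\epsilon}{2T}.$$

Let $\mathbf z$ be the sequence of outcomes of the preliminary tests on the spare copy, and let $p(\mathbf z)$ be its probability when only those tests are made. The part of the output which is not aborted is $\sum_{\mathbf z}p(\mathbf z)|\phi_{\mathbf z}\rangle\langle\phi_{\mathbf z}|$. Telescoping gives $\|\phi_{\mathbf z}-F_T\psi\|\le\epsilon/2$. This part contributes at most $\epsilon/2$ to the distance. The aborted part has trace at most $\epsilon$ and contributes at most $\epsilon/2$. The cost is at most $T(K\Gamma+3n)$.

(b) For $0\le j\le n$ put
$$X_j=\sum_{t<T}[Q_{tj}F_t],\qquad Y_j=\sum_{t<T}[R_jQ_{tj}F_t].$$
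Then $X_0=Y_0$. Moreover
$$[F_0]+\sum_{j=0}^nY_j=[F_T]+\sum_{j=0}^nX_j, \tag{7}$$
because both sides equal $\sum_{t=0}^T[F_t]$.

Let $m_j=\lceil w_j^{-1/2}\rceil$ and $K=\lceil196\,\Gamma T/\epsilon^2\rceil$. Consider the column
$$[F_0]+\frac1K\Big(X_0+\sum_{j\ge1}m_j(3X_j+Y_j)\Big). \tag{8}$$
Perform rounds numbered $0,\dots,K-1$. In each round, first use every test $j$ for which $m_j$ divides the number of the round. By (5), this turns its stock $\frac{m_j}K(3X_j+Y_j)$ into $\frac{m_j}K(2X_j+2Y_j)$. Then apply the equivalence (7), from left to right, with weight $1/K$. After $m_j$ rounds the stock of test $j$ is restored, so every step is possible.

After $K$ rounds, (8) has become $[F_T]$ plus a remainder. On a unit vector $\psi$, this remainder and the second term of (8) have the same squared norm $\nu$, and
$$\nu\le\frac TK\Big(1+24\sum_jm_jw_j\Big)\le\frac{49\,\Gamma T}K\le\frac{\epsilon^2}4 .$$
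After normalization, the initial vector is within distance $\sqrt\nu$ of $F_0\psi$, and the final vector is within $\sqrt\nu$ of $F_T\psi$. Running the protocol on $F_0\psi$ therefore gives error at most $\epsilon$. Its cost is $\sum_j\lceil K/m_j\rceil\le K\Gamma+n$. □

### 2.4 A circuit for an average of reflections

The next lemma is a form of phase estimation. The point we need beyond the usual statements is condition (6).

**Lemma 2.7.** *Let $G=\sum_{j=1}^nw_jR_j$, where $w_j>0$ and $\sum_jw_j=1$. Let $M\ge2$.*

**(a)** *For odd $m$, a circuit with $m(M-1)$ selections, followed by a measurement of the control, measures $G$ with resolution $10/M$ and error $e^{-m/8}$.*

**(b)** *Suppose $\|G\|\le1/2$. Let $u:[-1,1]\to\mathbb C^p$ be $\Lambda$-Lipschitz with $\|u(x)\|=1$ for all $x$. There is a circuit with $2(M-1)$ selections, satisfying (6), whose final column is within $5\Lambda/M$ in norm of*
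$$\psi\mapsto\zeta\otimes\sum_l|l\rangle\otimes u_l(G)\psi,$$
*where $\zeta$ is a fixed unit vector.*

*In both cases the operations on the control do not depend on the $R_j$.*

*Proof.* See Appendix A.1. □

### 2.5 Main result

Fix a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\chi(x-l)^2=1$, and put $v_l(x)=\chi(x/\delta-l)$. The *ideal instrument of $S$ with resolution $\delta$* has results $l\delta$ and Kraus operators $v_l(S)$. It measures $S$ with resolution $\delta$ and error $0$, and it does not disturb eigenstates of $S$.

We say that $A$ is *calibrated to accuracy $\eta$* if we have two spare copies in which the value of $A$ lies with certainty in two known disjoint intervals of length at most $\eta$. Two eigenstates with different known eigenvalues do this for every $\eta$.

**Theorem 2.8.** *Let $|a|,|b|\le1$, $0<\delta\le1/2$ and $0<\epsilon\le1/3$. There are protocols with the following properties, for every $\mathsf H$ and all selfadjoint $A,B$ with $\|A\|,\|B\|\le1$.*

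**(a)** *With one spare copy in an arbitrary unknown state, $O(\delta^{-2}\epsilon^{-3})$ uses of the tests of $A$ and $B$ give an instrument $\epsilon$-close to the ideal instrument of $aA+bB$ with resolution $\delta$.*

**(b)** *If $A$ and $B$ are calibrated to accuracy $c_0\epsilon\delta^2$, where $c_0>0$ is an absolute constant, then $O(\delta^{-1}\epsilon^{-3})$ uses suffice.*

**(c)** *Suppose that $A$ and $B$ each take at most $k$ known values, and that a sample of each value is available. Then $O(k^2\delta^{-1}\log(1/\epsilon))$ uses of the two Lüders instruments of $A$ and $B$ measure $aA+bB$ with resolution $\delta$ and error $\epsilon$.*

*For $a=b=1$, the dependence on $\delta$ in (a) and (b) is optimal, and so is the joint dependence on $\delta$ and $\epsilon$ in (c).*

*Proof.* Write $S=aA+bB$, and assume $(a,b)\neq(0,0)$. Optimality is proved in Propositions 4.3 and 4.4.

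(c) A cube is the convex hull of its vertices. Hence $aA$ is a known convex combination of operators $r(A)$, where $r$ takes the values $\pm1$. The same holds for $bB$. Thus $G=S/2$ has the form required in Lemma 2.7, and each selection is a product of two coherent calls. Apply Lemma 2.7(a) with $M=\lceil20/\delta\rceil$ and the least odd $m\ge8\ln(2/\epsilon)$. Control unitaries can be absorbed in the calls. Simulate the circuit by Theorem 2.4 with error $\epsilon/2$, and then measure the control.

(a) and (b). Put $\eta=c_0\epsilon\delta^2$ and choose $J$ with $\eta\le2^{-J}<2\eta$. Binary expansion gives Borel functions $r_j:[-1,1]\to\{\pm1\}$ such that
$$\varphi=\sum_{j=1}^J2^{-j}r_j\quad\text{satisfies}\quad|\varphi(x)-x|\le2^{-J}.$$

In case (b) we modify $\varphi$ so that the two calibrating copies are samples for every test which occurs. Let $I_0,I_1\subset[-1,1]$ be their intervals. Redefine each $r_j$ to be $+1$ on $I_0$ and $-1$ on $I_1$. Then add $d_01_{I_0}+d_11_{I_1}$ to $\varphi$, with $|d_i|\le2$ chosen so that the constant value of $\varphi$ on $I_i$ lies in $I_i$. The bound on $|\varphi(x)-x|$ still holds. Up to a constant, the added term is
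$$\tfrac{d_0}2(2\cdot1_{I_0}-1)-\tfrac{d_1}2(1-2\cdot1_{I_1}).$$
The two functions in parentheses take the values $\pm1$, and they too are $+1$ on $I_0$ and $-1$ on $I_1$.

Do this for both observables and absorb the signs in the reflections. We obtain
$$S':=a\varphi_A(A)+b\varphi_B(B)=cI+\sum_jc_jR_j,\qquad\|S-S'\|\le4\eta,$$
with known coefficients $c_j>0$ and $\sum_jc_j\le6$. Each $R_j$ is the reflection of a test of $A$ or of $B$. In case (b) we have samples for both its outcomes.

Put $w_j=c_j/12$. Add two terms $R_1$ and $-R_1$ with equal weights, so that the weights add up to $1$. Then $S'=cI+12G$ with $\|G\|\le1/2$. There are $n\le2J+6$ terms, and
$$\Gamma\le2\sum_{j\ge1}2^{-j/4}+6\le17 .$$

The Fourier representation of $\chi$, together with $\|e^{itS}-e^{itS'}\|\le|t|\,\|S-S'\|$, gives $\|v_l(S)-v_l(S')\|=O(\eta/\delta)$. Only $O(1/\delta)$ indices $l$ contribute. If $c_0$ is small enough, the isometries $\sum_l|l\rangle\otimes v_l(S)$ and $\sum_l|l\rangle\otimes v_l(S')$ therefore differ by at most $\epsilon/3$.

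Apply Lemma 2.7(b) to $u_l(x)=v_l(c+12x)$, for which $\Lambda=O(1/\delta)$. We get a circuit with $T=O(\delta^{-1}\epsilon^{-1})$ selections which implements the second isometry within $\epsilon/3$. Simulate it within $\epsilon/3$ by Proposition 2.6, and measure $l$. Since $\Gamma\le17$ and $n=O(\log(\delta^{-1}\epsilon^{-1}))$, parts (a) and (b) of that proposition give the stated costs. □

## 3 Some applications

### 3.1 Unbounded observables and form sums

**Theorem 3.1.** *Let $A,B$ be selfadjoint and $a,b\in\mathbb R$. Assume one of the following.*

**(i)** *$aA+bB$ is essentially selfadjoint on $D(A)\cap D(B)$, and $S$ is its closure.*

**(ii)** *$a,b>0$, the operators are bounded below, their form domains have dense intersection, and $S$ is the form sum of $aA$ and $bB$.*

*There is a sequence of protocols, depending only on $a$ and $b$ and using the tests of $A$ and $B$ and one arbitrary spare copy, whose results $r_n$ satisfy*
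$$\lim_{n\to\infty}\mathbb E_\psi f(r_n)=\langle\psi|f(S)\psi\rangle \tag{9}$$
*for every unit vector $\psi$ and every bounded continuous $f$.*

*Proof.* Put
$$\varphi_n(x)=\max\{-n,\min\{n,2^{-n}\lfloor2^nx\rfloor\}\},\qquad S_n=a\varphi_n(A)+b\varphi_n(B).$$
In case (i), $S_n\to S$ on a core of $S$. This implies strong resolvent convergence [17, Theorem VIII.25]. In case (ii), the forms of $S_n$ eventually increase to the densely defined closed form of $S$. This also implies strong resolvent convergence [18]. In both cases $f(S_n)\to f(S)$ strongly for bounded continuous $f$ [17, Theorem VIII.20].

Tests of $\varphi_n(A)$ are tests of $A$, and likewise for $B$. After rescaling, Theorem 2.8(a) gives a protocol $1/n$-close to the ideal instrument of $S_n$ with resolution $1/n$, for all large $n$. For that instrument the expectation of $f$ is $\langle\psi|f_n(S_n)\psi\rangle$, where $f_n(x)=\sum_lf(l/n)\chi(nx-l)^2$. If $f$ is bounded and uniformly continuous, then $f_n\to f$ uniformly, and (9) follows. Such functions suffice for weak convergence of probability measures, so (9) holds in general. □

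Formula (9) is the operational counterpart of the formula of [4]. Its left side is an average with actual probabilities.

### 3.2 The algebra generated by a family of instruments

We can also admit the usual instrument for a continuous observable. A *Gaussian meter* for a selfadjoint operator $A$ has a real outcome $y$ and Kraus density $\kappa(y-A)$. Here $\kappa>0$, and $\kappa^2$ is a centred Gaussian probability density with a known variance, which may be large.

In this subsection the control may be separable and outcomes may be real. Protocols may draw on a supply of spare copies, all in one fixed but arbitrary state. A channel or instrument is *attainable* if some sequence of protocols converges to it in trace norm on every input. The trace class is separable and channels are uniformly bounded. Hence attainability is preserved by composition, by adjoining idle control registers, and by further limits of the same kind. In particular, a unitary which is a strong limit of attainable unitaries is attainable.

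**Lemma 3.2.** *With a Gaussian meter for $A$, the unitary $\exp(i\tau\otimes P^{(A)}_E)$ is attainable for every Borel set $E$ and every Hermitian matrix $\tau$ on the control.*

*Proof.* See Appendix A.2. □

**Theorem 3.3.** *Consider any family of tests and Gaussian meters. Let $\mathfrak M$ be the von Neumann algebra generated by the projectors of the tests and the spectral projectors of the metered observables. The test of a projector $P$, including its Lüders state change, is attainable if and only if $P\in\mathfrak M$.*

*Proof.* The Kraus operators of all allowed steps commute with the commutant $\mathfrak M'$ acting on the system. Hence the effect representing the answer "yes" of any protocol belongs to $\mathfrak M$. So does any weak limit of such effects. This proves necessity.

For the converse, let $\mathcal P$ consist of $I$ and the generating projectors, and take the control $\mathbb C^3$. For $P'\in\mathcal P$ and Hermitian $\tau$, the unitary $e^{i\tau\otimes P'}$ is attainable. For meters this is Lemma 3.2. For a test, a controlled reflection between two Hadamard gates copies the value of $P'$ into a qubit. Apply $e^{i\tau}$ conditionally on that qubit and undo the copying. Proposition 2.6(a) approximates this circuit.

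Let $\mathfrak g$ be the real Lie algebra generated by the operators $i\tau\otimes P'$. By the product formulas for sums and commutators of bounded operators, $e^X$ is attainable for every $X\in\mathfrak g$. The complexification $\mathfrak g+i\mathfrak g$ contains $e_{ij}\otimes P'$ for all matrix units $e_{ij}$. For distinct $i,j,l$,
$$[e_{ij}\otimes w,\ e_{jl}\otimes w']=e_{il}\otimes ww'.$$
By induction, it contains $e_{ij}\otimes w$ for all $i\ne j$ and all words $w$ in $\mathcal P$. Its anti-selfadjoint elements lie in $\mathfrak g$. Therefore $(e_{21}-e_{12})\otimes h\in\mathfrak g$ for every selfadjoint polynomial $h$ in $\mathcal P$.

By Kaplansky's density theorem and separability, a projector $P\in\mathfrak M$ is the strong limit of a bounded sequence of such polynomials. Thus $\exp\big(\frac\pi2(e_{21}-e_{12})\otimes P\big)$ is attainable. It maps
$$|1\rangle\psi\ \mapsto\ |1\rangle(I-P)\psi+|2\rangle P\psi .$$
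Measuring the control gives the test of $P$. □

**Example 3.4.** For bounded $A$ and $B$, the theorem supplies all tests of the Jordan product $\frac12(AB+BA)$ and of $i[A,B]$. Position and momentum generate all bounded operators on $L^2(\mathbb R)$. Hence a position meter and a momentum meter, however inaccurate, suffice to attain every test on that space. ∎

## 4 Counterexamples

We now show that spare copies and surviving systems are both needed, and that the costs cannot be improved. Throughout, $a=b=1$.

From Section 4.2 on we allow more than protocols. A *strategy* may apply arbitrary channels to the system, its copies and any auxiliary systems. These channels may depend on $\mathsf H$, but not on $A$ and $B$. Each of its $N$ uses applies a classically selected instrument to a designated copy of $\mathsf H$.

### 4.1 Successive tests on the system do not suffice

**Example 4.1.** Take $A=\sigma_z$ and $B=\sigma_x$ on $\mathbb C^2$, and a protocol without spare copies. After the first nontrivial test, the state of the system depends on the input only through the outcome. For the two eigenvectors of $A+B$, the distributions of that outcome are at distance $1/\sqrt2$. So for any $\delta<\sqrt2$ and any number of tests, the error is at least $\frac12(1-1/\sqrt2)>0.14$. ∎

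### 4.2 Destructive detectors do not suffice

The *detector* associated with a test gives the same outcome but does not return the measured copy. It is the channel $\rho\mapsto\sum_y|y\rangle\langle y|\otimes\operatorname{tr}_{\mathsf H}(P_y\rho)$.

**Proposition 4.2.** *Let $\delta<1$, $\epsilon\le1/3$ and $\dim\mathsf H\ge d+3$. A strategy which uses only detectors and measures $A+B$ for all pairs of reflections needs $N\ge\sqrt d/9$. This holds even with samples and with any number of copies of the input. In infinite dimension no such strategy exists.*

*Proof.* Take orthonormal vectors $e_+,e_-,e_0,e_1,\dots,e_d$. For $1\le u\le d$, define $A_u$ and $B_u^\pm$ on the span of $e_0,e_u$ to be $\sigma_x$ and $\pm\sigma_x$. Let all of them be $-1$ on $e_-$, and $+1$ on the orthogonal complement of $e_0,e_u,e_-$. The input is $e_0$ and the samples are $e_\pm$.

In the state $e_0$, the observable $A_u+B_u^+$ takes the values $\pm2$, while $A_u+B_u^-$ takes the value $0$. The outputs of the two runs must therefore be at distance at least $1/3$.

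Let $\bar A$ be $0$ on $e_0$, $-1$ on $e_-$ and $+1$ on their orthogonal complement. Define a reference run by replacing the effects $\frac12(I\pm R)$ of every nontrivial detector with $\frac12(I\pm\bar A)$. This run does not depend on $u$ or on the sign. Let $q_{ut}$ be the weight of $e_u$ in the copy entering its $t$-th use, so that $\sum_uq_{ut}\le1$.

For $R=A_u$ or $B_u^\pm$,
$$R-\bar A=\pm\big(|e_0\rangle\langle e_u|+|e_u\rangle\langle e_0|\big)-|e_u\rangle\langle e_u| .$$
Thus $\|\operatorname{tr}_{\mathsf H}((R-\bar A)\rho)\|_1\le3\sqrt q$ whenever $e_u$ has weight $q$ in $\rho$. On the reference state, the true and modified $t$-th uses give outputs at distance at most $\frac32\sqrt{q_{ut}}$. Concavity of the square root covers a random choice of detector.

By telescoping, each true run is within $\frac32\sum_t\sqrt{q_{ut}}$ of the reference run. By Cauchy–Schwarz, some $u$ has $\sum_t\sqrt{q_{ut}}\le N/\sqrt d$. Hence $1/3\le3N/\sqrt d$. □

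### 4.3 Without calibration the cost is quadratic

**Proposition 4.3.** *Let $\mathsf H=\mathbb C^d$ with $d\ge2$, let $4d\delta^2<1$, and let $\epsilon\le1/3$. Consider a strategy whose spare copies are in states independent of $A$ and $B$. If it measures $A+B$ for all pairs of projectors, then $N\ge d/18$.*

*Proof.* Take the input $s=d^{-1/2}\sum_ue_u$ and $B=|s\rangle\langle s|$. If $A=0$, the value of $A+B$ is $1$. If $A=|e_u\rangle\langle e_u|$, its values are $1\pm d^{-1/2}$. The event $|r-1|\le\delta$ therefore has probability at least $2/3$ in the first case and at most $1/3$ in the others.

Dilate all steps to isometries, keeping a permanent record of each selected test and its outcome. Let $\phi_t$ be the vector after $t$ uses and the subsequent operations when $A=0$. In the run with $A=|e_u\rangle\langle e_u|$, let $\phi_t^u$ be the component whose record is consistent with $A=0$.

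Let $Q_u$ be the projector expressing that the selected test is a test of $A$ which separates $0$ from $1$, and that the designated copy is in $e_u$. Then $\sum_uQ_u\le I$. For suitable isometries $V_t$,
$$\phi_{t+1}=V_t\phi_t,\qquad\phi^u_{t+1}=V_t(I-Q_u)\phi^u_t .$$
By orthogonality,
$$\|\phi_{t+1}-\phi^u_{t+1}\|^2\le\|\phi_t-\phi_t^u\|^2+\|Q_u\phi_t\|^2 .$$
So some $u$ has $\|\phi_N-\phi_N^u\|^2\le N/d$. Projecting on the event above gives $\sqrt{N/d}\ge\sqrt{2/3}-\sqrt{1/3}$, whence $N\ge d/18$. □

### 4.4 The Heisenberg limit cannot be beaten

**Proposition 4.4.** *Let $\mathsf H=\mathbb C^4$, $\delta\le1/2$ and $\epsilon\le1/3$. A strategy which measures $A+B$ for all pairs of reflections, even with samples, needs*
$$N\ge\frac1{5\delta}\ln\frac{1-\epsilon}\epsilon .$$

*Proof.* Put $A=\sigma_z\oplus\sigma_z$ and $B_\theta=(\cos\theta\,\sigma_z+\sin\theta\,\sigma_x)\oplus\sigma_z$. Take fixed samples in the second summand and a fixed input in the first. There $A+B_\theta$ has the eigenvalues $\pm2\cos(\theta/2)$.

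The probability that $|r|\le\delta$ is a trigonometric polynomial in $\theta$ of degree at most $2N$. Its even part is $q(\cos^2(\theta/2))$ for a polynomial $q$ of degree at most $2N$. We have $q(0)\ge1-\epsilon$, and $0\le q\le\epsilon$ on $[\delta^2,1]$.

By Chebyshev's extremal theorem, a polynomial of degree at most $n$ bounded by $1$ on $[-1,1]$ is bounded by $(|x|+\sqrt{x^2-1})^n$ at real $x$ outside that interval. Rescaling gives
$$1-\epsilon\le\epsilon\Big(\frac{1+\delta}{1-\delta}\Big)^{2N}\le\epsilon\,e^{5N\delta}.\qquad\square$$

## 5 Towards a physical interpretation

No collapse is reversed in our protocols. Every use produces a definite and permanent result. In Lemma 2.3, however, that result is uniformly distributed and independent of the state of the system. It only tells us how the control has been relabelled. For each value of the system, the control is arranged so that the samples supply all the other outcomes with the right weights.

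The identity needs some coherent record to be present before it can produce more. The actual input has none. But the record grows exponentially along the moving profile of Theorem 2.4, so the analysis can start from an amount too small to distinguish from zero. This is the origin of the additive term $\log(1/\epsilon)$.

In [4] the expectation of $f(A+B)$ is split into probabilities of successive measurements and interference terms between different histories. Example 4.1 shows that running the successive measurements does not measure the sum. In our protocols the control keeps different words in the projectors in superposition, and so makes their interference observable.

The construction takes place within Hilbert space quantum mechanics. It does not derive that theory from weaker axioms. It assumes a controllable auxiliary system and the ability to exchange identical systems coherently. That exchange is the same operation for every $A$ and $B$, and requires no knowledge of the internal degrees of freedom. Under this assumption, Theorem 3.3 shows that the closure of the observables under sums, Jordan products and weak limits need not be postulated separately.

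## 6 Summary

The sum of two incompatible observables can be measured on a single system with the instruments of the summands, by a procedure independent of the observables and of the Hilbert space. For bounded observables and fixed error, the optimal cost is of order $\delta^{-2}$ without calibration and $\delta^{-1}$ with it. For calibrated observables with a bounded number of values, the optimal cost is of order $\delta^{-1}\log(1/\epsilon)$. We have not determined the optimal dependence on $\epsilon$ for general spectra, or on the number of values.

The mechanism is that calibrated Lüders measurements simulate unitary couplings with constant overhead. The attainable propositions are exactly those of the von Neumann algebra generated by the instruments. The survival of the measured system is essential: detectors which only reproduce the outcome probabilities do not suffice.

## Appendix A Proofs of the technical lemmas

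### A.1 Proof of Lemma 2.7

Put $|w\rangle=\sum_j\sqrt{w_j}\,|j\rangle$ and $\iota\psi=|w\rangle\otimes\psi$. Define
$$\mathbf R=\sum_j|j\rangle\langle j|\otimes R_j,\qquad W=(2\iota\iota^*-I)\mathbf R .$$
A controlled $W$ or $W^{-1}$ needs one selection. Since $\iota^*\mathbf R\iota=G$,
$$W^{-1}\iota=\mathbf R\iota,\qquad(W+W^{-1})\iota=2\iota G. \tag{10}$$
In particular $f(\operatorname{Re}W)\iota=\iota f(G)$ for bounded Borel $f$.

Prepare a clock $\mathbb C^M$ in the unit vector with components $a_t=\sqrt{2/M}\sin(\pi t/M)$, $0\le t<M$. Apply $\sum_t|t\rangle\langle t|\otimes W^t$, using $M-1$ selections. At the spectral value $e^{i\theta}$ of $W$, the clock is then in the state $\xi_\theta=\sum_ta_te^{it\theta}|t\rangle$. Let $\Sigma|t\rangle=|t-1\rangle$ be the cyclic shift. Since $a_0=a_M=0$,
$$\|(\Sigma-e^{i\theta})\xi_\theta\|^2=\sum_{t=0}^{M-1}(a_{t+1}-a_t)^2\le\frac{2\pi^2}{M^2}\le\frac{25}{M^2}. \tag{11}$$

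(a) Use $m$ clocks and measure $\Sigma$ on each. Return the median of the real parts of the results. Conditionally on $\theta$, the results are independent. By (11), each is farther than $10/M$ from $e^{i\theta}$ with probability at most $1/4$. By Hoeffding's inequality, the median is farther than $10/M$ from $\cos\theta$ with probability at most $e^{-m/8}$. If $\psi\in P^{(G)}_E\mathsf H$, then $\cos\theta\in E$ almost surely, by (10).

(b) Use one clock. On the eigenspace of $\Sigma$ with eigenvalue $z$, prepare a fresh register in the state $u(\operatorname{Re}z)$. By (11) and the Lipschitz bound, the result is within $5\Lambda/M$ of $\xi_\theta\otimes u(\cos\theta)$, uniformly in $\theta$. Undo the controlled powers of $W$. By (10), the final column is as claimed, with $\zeta=\sum_ta_t|t\rangle\otimes|w\rangle$.

It remains to check (6). The part of the column on which a selection applies $\mathbf R$ is $\Phi(W)\iota$ in the first half of the circuit and $\mathbf R\Phi(W)\iota$ in the second. Here $\Phi$ is a Laurent polynomial with vector coefficients and $\|\Phi\|\le1$ on the unit circle. The factor $\mathbf R$ does not change the norm of the $j$-th component.

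We claim that
$$\Phi(W)\iota=\iota\,\alpha(G)-\mathbf R\iota\,\beta(G),$$
where
$$\alpha(\cos\theta)=\frac{e^{i\theta}\Phi(e^{i\theta})-e^{-i\theta}\Phi(e^{-i\theta})}{2i\sin\theta},\qquad\beta(\cos\theta)=\frac{\Phi(e^{i\theta})-\Phi(e^{-i\theta})}{2i\sin\theta}.$$
For $\Phi(z)=z^t$ this holds at $t=0$ and $t=-1$. By (10), both sides satisfy the recurrence $F_{t+1}+F_{t-1}=2F_tG$. The claim follows for all $t$, and then by linearity.

On the spectrum of $G$ we have $|\sin\theta|\ge\sqrt3/2$. Hence $\alpha(G)$ and $\beta(G)$ have norm at most $2/\sqrt3$. The $j$-th components of $\iota$ and $\mathbf R\iota$ have norm $\sqrt{w_j}$. The $j$-th component of $\Phi(W)\iota$ therefore has squared norm at most $\frac{16}3w_j\le6w_j$. □

### A.2 Proof of Lemma 3.2

Write $\kappa_\lambda=\kappa(\cdot-\lambda)$. We first attain the isometry
$$\mathcal V:\ |c\rangle\psi\mapsto|c\rangle\,\kappa(\cdot-cA)\psi\in\mathbb C^2\otimes L^2(\mathbb R;\mathsf H),\qquad c=0,1,$$
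where the factor $L^2(\mathbb R)$ is a pointer belonging to the control.

Take one spare copy and a register in the state $\xi_0=M^{-1/2}\sum_{i=1}^M|i\rangle$. Use the meter $M$ times. At the $i$-th use, send in the system if $c=1$ and the register is in $|i\rangle$. Otherwise send in the spare copy.

Let $\lambda$ and $\mu$ be the spectral values of $A$ for the system and the copy. For outcomes $y_1,\dots,y_M$, the register is left in $\prod_j\kappa_\mu(y_j)\,\xi_c$, where
$$\xi_1=M^{-1/2}\sum_i\frac{\kappa_\lambda(y_i)}{\kappa_\mu(y_i)}\,|i\rangle .$$
The prefactor is the one obtained by measuring only the spare copy. Below, $\mathbb E$ refers to independent $y_j$ with density $\kappa_\mu^2$.

If $c=0$, map the known vector $\xi_0$ to $\kappa$. If $c=1$, partition $[-L,L]$ into intervals $I_l$ of length $\eta$, and let $n_l$ be the number of outcomes in $I_l$. Define $\mathcal J:\mathbb C^M\to L^2(\mathbb R)$ by
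$$\mathcal J|i\rangle=(n_l\eta)^{-1/2}1_{I_l}\quad\text{if }y_i\in I_l,\qquad \mathcal J|i\rangle=0\quad\text{if }|y_i|>L.$$
By Cauchy–Schwarz, $\mathcal J$ is a contraction. It depends only on the observed outcomes. Complete it to an isometry by adding a failure subspace, and apply it.

As $M\to\infty$, the law of large numbers shows that the value of $\mathcal J\xi_1$ on $I_l$ tends almost surely to
$$\frac{\int_{I_l}\kappa_\lambda\kappa_\mu}{\big(\eta\int_{I_l}\kappa_\mu^2\big)^{1/2}} .$$
As $\eta\to0$ and then $L\to\infty$, this step function tends to $\kappa_\lambda$ in $L^2$. Also $\|\mathcal J\xi_1\|^2\le\|\xi_1\|^2$. The latter is an average of independent identically distributed nonnegative variables of mean $1$, and so is uniformly integrable in $M$. Therefore
$$e(\lambda,\mu):=\mathbb E\|\mathcal J\xi_1-\kappa_\lambda\|^2\le4$$
tends to zero in the iterated limit, for all $\lambda,\mu$.

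Compare the successful part of the output with the result of applying $\mathcal V$ and separately measuring the spare copy. Their squared difference in norm is the integral of $e$ against the joint spectral measure of the $c=1$ part of the input and the copy. It tends to zero by dominated convergence. The weight of the failure subspace then tends to zero as well. Hence $\mathcal V$ is attainable.

Now measure the momentum of the pointer. The result $p$ has the centred Gaussian density $|\hat\kappa|^2$, independently of the input, and the qubit and system undergo $e^{-ipcA}$. Repeat this until the sum of the results falls in a prescribed small interval around $-t$. This happens almost surely, because a centred Gaussian random walk visits every open interval [19]. Truncating the number of repetitions and taking limits shows that the controlled $e^{itA}$ is attainable for every $t$.

Let $\hat x,\hat p$ be the position and momentum of a fresh pointer. Approximating $\hat p$ by functions of it with finitely many values shows that $e^{\pm i\hat p\otimes A}$ is a strong limit of products of controlled operators $e^{itA}$. For bounded continuous real $f$ we can therefore attain
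$$e^{i\hat p\otimes A}\,e^{i\tau\otimes f(\hat x)}\,e^{-i\hat p\otimes A}=e^{i\tau\otimes f(\hat x+A)} .$$
Letting the state of the pointer concentrate at $0$ gives $e^{i\tau\otimes f(A)}$. Finally, since $\mathsf H$ is separable, $P^{(A)}_E$ is the strong limit of a bounded sequence of such operators $f(A)$. □
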